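# Decay law of the Frobenius–Perron eigenvalues of the piecewise parabolic map up to intermittency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The whole eigenvalue sequence of the Frobenius–Perron operator of the piecewise parabolic map is studied for all parameters between the tent map and the weakly intermittent map. The eigenvalues are proved to be positive and simple, and to satisfy $\lambda_n=e^{-(2n+1)\ell}\,(1+O(n^{-1/2}))$, where $\ell$ is a conformal invariant of an explicit annulus. Up to a bounded factor this law holds for all $n$, uniformly as intermittency is approached. If $1+\varepsilon$ is the slope at the fixed point, then $2\ell$ exceeds $\ln(1+\varepsilon)$ by an amount of exact order $\varepsilon^2$. The known one-branch approximation $(1+\varepsilon)^{-n}$ is therefore correct up to a bounded factor precisely when $n\varepsilon^2$ is bounded.

## I. Introduction

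The decay of correlations in a chaotic map is encoded in the spectrum of its Frobenius–Perron operator. For expanding maps with analytic inverse branches, this spectrum is a sequence of eigenvalues tending to zero [1]. When a fixed point becomes marginal, the segment $[0,1]$ appears as a continuous spectrum [2].

Kaufmann, Lustfeld and Bene [3] studied the transition between these situations, using the piecewise parabolic map [4] as their model. They found numerically that its eigenvalues are positive. They also argued that the branch through the nearly marginal fixed point, of slope $1+\varepsilon$, dominates and gives
$$\lambda_n=(1+\varepsilon)^{-n}+O(\varepsilon^2) \tag{1}$$
for fixed $n$. A formal second-order correction for $n\varepsilon\ll1$ was derived in [5]. A related family ending at the Farey map is treated in [6,7].

Less is known about large $n$. There are general exponential upper bounds [8], and exponential lower bounds for a dense set of circle maps [9]. Exact rates are known for special circle maps [10] and for the Gauss map [11], and in these cases the rate is the multiplier of a fixed point. For the singular numbers of a single composition operator the rate is given by a Green capacity [12], but this does not determine the eigenvalues.

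Here we find the eigenvalue law of the piecewise parabolic map for large $n$, including its prefactor, together with bounds that are uniform up to intermittency. Both branches take part, and the rate is a conformal modulus. To my knowledge no law of this type has been established for the eigenvalues of a transfer operator. The results concern this family only, and they complement the fixed-$n$ expansions of [3,5].

Section II introduces the model and proves positivity and simplicity. Section III states and derives the decay law. The conformal geometry is treated in Appendix A and the boundary estimates in Appendix B.

## II. The model and its matrix representation

For $0<r<1$ the map is
$$f_r(x)=\frac{1+r-\sqrt{(1-r)^2+4r|1-2x|}}{2r},\qquad 0\le x\le1 .$$
Its inverse branches are $F(x)=\frac{1+r}2x-\frac r2x^2$ and $1-F$. The Frobenius–Perron operator is
$$L\varphi=F'\,[\varphi\circ F+\varphi\circ(1-F)].$$
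As in [3], it acts on real analytic functions. The slope at $0$ is $1+\varepsilon=2/(1+r)$.

Put $\kappa=1-r$, $b=\sqrt{1-\kappa^2}$ and $z=(r/b)(1-2x)$. Then $F$ becomes
$$g(z)=\frac z2+\frac b4(1+z^2)=\frac b4(z+z_-)(z+z_+),\qquad z_\pm=\frac{1\pm\kappa}b .$$
The points $z_\pm$ are the fixed points of $g$, they satisfy $z_+z_-=1$, and $[0,1]$ becomes $[-z_-,z_-]$.

The operator $L$ annihilates odd functions of $z$. Its nonzero eigenvalues, with algebraic multiplicities, are therefore those of its compression to even functions. Passing to odd primitives turns this compression into
$$T\Psi=\Psi\circ g+\Psi\circ h,\qquad h(z)=-g(-z),\qquad \Psi\ \text{odd}. \tag{2}$$

The maps $g$ and $h$ preserve $[-z_-,z_-]$ and strictly contract a disc slightly larger than the unit disc $\Delta$. By iteration of (2), every generalized eigenfunction with nonzero eigenvalue extends holomorphically to that disc. Hence all the function spaces used below give the same nonzero spectrum.

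On odd powers we have $Tz^k=\sum_jM_{kj}z^j$. Here $M_{kj}=2P_{kj}$ for odd $j,k$, and $P_{kj}$ is the coefficient of $z^j$ in $g^k$ (the $k$th power). Up to transposition and scaling, $M$ is the matrix of [5]. Its entries are summable because $g(1)<1$, so it is compact on $l^2$.

**Proposition 1.** *The nonzero eigenvalues of $L$ are simple and form an infinite sequence $1=\lambda_0>\lambda_1>\dots>0$.*

*Proof.* We use the classical total positivity of branching matrices [13]. Row $0$ of $P$ is $(1,0,0,\dots)$, and row $k+1$ is row $k$ times the Toeplitz matrix $\Theta$ of $g$. The zeros of $g$ are negative, so $\Theta$ is a product of two upper bidiagonal matrices with positive entries. Its minors are thus nonnegative, and $\Theta[I-1,I]>0$ for every finite set $I$ of positive indices.

A minor of $P$ that contains row $0$ either vanishes or equals the minor obtained by deleting row and column $0$. For any other minor, the Cauchy–Binet formula gives
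$$P[I,I']=\sum_{I''}P[I-1,I'']\,\Theta[I'',I'].$$
By induction on $\max I$, all minors of $P$ are nonnegative and all principal minors are positive.

The first row of $M$ is $(1,0,\dots)$, which gives $\lambda_0=1$. Let $M'$ be the block $j,k\ge3$. Its entries next to the diagonal are positive. By the Gantmacher–Krein criterion [14], each finite section of $M'$ has a power whose minors are all positive.

Every exterior power $\wedge^nM'$ is therefore a compact, nonnegative, irreducible matrix with positive diagonal. By the Perron–Frobenius theorem for such operators [15], its spectral radius is a simple eigenvalue, and all other eigenvalues have smaller modulus. Thus $\lambda_1\cdots\lambda_n>0$ and $|\lambda_{n+1}|<|\lambda_n|$ for every $n\ge1$.

Finally, $\sum_jM_{kj}z_-^j=z_-^k$ and $M_{k1}>0$. Pairing this identity with the positive left eigenvector of $M'$ gives $\lambda_1<1$. ∎

## III. Analytical results

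Let $H=\{\operatorname{Re}z>0\}$. The map $g$ is injective on $\operatorname{Re}z>-1/b$, and $g^{-1}$ denotes the corresponding inverse. From now on $g^j$ is the $j$th iterate. On the unit circle both branches act along rays:
$$g(e^{i\theta})=\rho(\theta)e^{i\theta},\qquad h(e^{i\theta})=(1-\rho(\theta))e^{i\theta},\qquad \rho=\tfrac12(1+b\cos\theta).$$
Define
$$A=\{ue^{i\theta}:|\theta|<\pi/2,\ \rho(\theta)<u\le1\},\qquad \Sigma=\bigcup_{j\in\mathbb Z}g^j(A).$$

Appendix A shows that $\Sigma$ is a Jordan domain in $H$, symmetric about the real axis. Its boundary consists of $z_\pm$ and the iterates of the segments $\pm[i/2,i]$.

Let $S=t+i\sigma$ map $\Sigma$ conformally onto the strip $|\sigma|<\pi/2$, with $S(z_\pm)=\pm\infty$ and $S(i/2)=i\pi/2$. Since $g$ is an automorphism of $\Sigma$ fixing $z_\pm$,
$$S\circ g=S-\ell \tag{3}$$
for some $\ell=\ell(r)>0$. In other words, gluing the two curved sides of $A$ along rays produces a cylinder of height $\pi$ and circumference $\ell$.

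**Theorem.** *Let $0<r<1$.*

*(a) As $n\to\infty$,*
$$\lambda_n=e^{-(2n+1)\ell}\,\bigl(1+O(n^{-1/2})\bigr),$$
*where the implied constant depends on $r$.*

*(b) For each $r_0>0$ there is $C$ such that, for all $n\ge0$ and all $r_0\le r<1$,*
$$C^{-1}\le\lambda_n\,e^{(2n+1)\ell}\le C .$$

*(c) One has $\ell\le\ln2$ and*
$$\frac15<\frac1{\ln(1+\varepsilon)}-\frac1{2\ell}<\frac45 .$$

By (c), the difference $2\ell-\ln(1+\varepsilon)$ lies between two positive constant multiples of $\varepsilon^2$. By (b), uniformly near intermittency,
$$\ln\bigl[\lambda_n(1+\varepsilon)^n\bigr]=-n\,[2\ell-\ln(1+\varepsilon)]+O(1).$$
So the leading term of (1) is correct up to a bounded factor exactly when $n=O(\varepsilon^{-2})$. For every fixed $r$ it is too large by an exponentially growing factor.

**Domains and function spaces.** For $0\le t\le\ell$, the level curve $\gamma_t=\{\operatorname{Re}S=t\}$ joins two points of the imaginary axis. Let $D_t$ be the Jordan domain bounded by $\gamma_t\cup(-\gamma_t)$, and put $D_+=D_\ell\cap H$.

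By Schwarz reflection, $w=e^S$ extends to an odd conformal map of $D_\ell\setminus\overline{D_0}$ onto $1<|w|<e^\ell$. By (3), $g$ maps $\gamma_\ell$ onto $\gamma_0$ and preserves $\arg w$.

We also use the coordinate
$$\zeta=\xi+i\vartheta=\ln\frac{1+2iz}{1-2iz}$$
and the lenses $W_a=\{|\vartheta|<a\}$, whose vertices are $\pm i/2$. Let $\Omega$ be the region between the segment $[-i/2,i/2]$ and the parabolic arc $g([-i,i])$. Set
$$\alpha=\arctan b,\qquad \alpha'=2\arctan(b/2),\qquad \beta=\pi/2-2\alpha/3 .$$
Since $\alpha'<0.928$ and $\beta>\pi/3$, we have $9\alpha'/8<\beta$. The following facts are proved in Appendix A.

**Lemma 1.**

*(i) $D_\ell\subset\Delta$, and $\gamma_\ell$ has finite length.*

*(ii) $W_\beta\subset D_0$, and $\cos\sigma\le C_r|\sinh t|$ on $\Sigma\cap W_\beta$.*

*(iii) $\Omega\subset W_{\alpha'}$ and $g(D_+)=(D_0\cap H)\setminus\overline\Omega$.*

*(iv) $h(D_+)\subset(-\Omega)\cup(-i/2,i/2)\cup(W_{\pi/2-\alpha}\cap H)\subset W_\beta$.*

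For an open set $U$ write $\langle\Psi,\Phi\rangle_U=\pi^{-1}\int_U\Psi'\,\overline{\Phi'}\,dA$. We use the subscript $t$ when $U=D_t$. Let $\mathcal D_t$ be the Hilbert space of odd holomorphic functions on $D_t$ with finite norm. Odd polynomials are dense in it, because polynomials are dense in the Bergman space of a Jordan domain [16]. By Lemma 1, $T$ maps $\mathcal D_0$ boundedly into $\mathcal D_\ell$.

Sequences in $l^2$ are indexed by odd $k\ge1$, with unit vectors $e_k$. Put $Ne_k=ke_k$ and $E=e^{-\ell N}$. Appendix B gives the following coordinates, in which $G$ is a Grunsky operator [17].

**Lemma 2.** *There are a self-adjoint operator $\Lambda$ with $1\le\Lambda\le9\coth(\ell N)$ and an isomorphism $R:l^2\to\mathcal D_0$ with the following properties. Put $G=(\Lambda-1)(\Lambda+1)^{-1}$.*

*(i) The function $\Psi=Ra$ has the boundary values*
$$\Psi=\sum_k k^{-1/2}(a_kw^k+c_kw^{-k}),\qquad c=Ga. \tag{4}$$
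*It belongs to $\mathcal D_{\ell/2}$ if and only if $E^{-1/2}a\in l^2$, and (4) is then its Laurent series. Moreover,*
$$\|\Psi\|_0^2=\|a\|^2-\|c\|^2,\qquad \|\Psi\|_{\ell/2}^2=\|E^{-1/2}a\|^2-\|E^{1/2}c\|^2. \tag{5}$$

*(ii) For fixed $r$, $\ \|Ge_k\|+\|Re_k\|_{W_\beta}=O(k^{-1/2})$.*

**Factorization of the operator.** The key step is to consider $T$ on the middle space $\mathcal D_{\ell/2}$. Let $J:\mathcal D_{\ell/2}\to\mathcal D_0$ be the restriction map, and define $K$ on $\mathcal D_0$ by
$$\langle K\Psi,\Phi\rangle_0=2\langle\Psi\circ h,\Phi\circ g\rangle_{D_+}.$$

**Proposition 2.** *We have $T=J^*(1+K)J$. With $\delta=\alpha/(3\pi)$,*
$$\|K\Psi\|_0\le\sqrt2\,\|\Psi\|_{W_\beta},\qquad |\langle K\Psi,\Psi\rangle_0|\le(1-\delta)\|\Psi\|_0^2. \tag{6}$$

*Proof.* It suffices to treat odd polynomials. Pair the Fourier series of $T\Psi$ on $|w|=e^\ell$ with that of $\Phi$ on $|w|=1$. This produces exactly the weights $e^{\pm k\ell}$ in the second formula of (5). The two half circles contribute equally, so
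$$\langle T\Psi,\Phi\rangle_{\ell/2}=\frac1{\pi i}\int_{\gamma_\ell}\overline{\Phi\circ g}\;d(\Psi\circ g+\Psi\circ h).$$

The first term is $(2\pi i)^{-1}\oint_{\partial D_0}\overline\Phi\,d\Psi=\langle\Psi,\Phi\rangle_0$. By Green's formula in $D_+$, the second term is $\langle K\Psi,\Phi\rangle_0$ plus an integral over $[-i,i]$.

Put $\Phi^*(z)=\overline{\Phi(\bar z)}$. On the imaginary axis,
$$\overline{\Phi(g(z))}=\Phi^*(g(-z)),\qquad \Psi(h(z))=-\Psi(g(-z)).$$
The remaining integral is thus a multiple of $\int_{-i/2}^{i/2}\Phi^*\Psi'\,dz$. It vanishes because the integrand is an odd polynomial. This proves the factorization.

Both $g$ and $h$ are injective on $\Delta$. Lemma 1 and oddness give
$$\|\Phi\circ g\|_{D_+}^2=\tfrac12\|\Phi\|_0^2-\|\Phi\|_\Omega^2,\qquad \|\Psi\circ h\|_{D_+}^2\le\|\Psi\|_\Omega^2+\tfrac12\|\Psi\|_{W_{\pi/2-\alpha}}^2,$$
and also $\|\Psi\circ h\|_{D_+}\le\|\Psi\|_{W_\beta}$. The first bound in (6) follows.

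By Plancherel's theorem, $\int|d\Psi/d\zeta|^2d\xi$ is a convex function of $\vartheta$. It is even because $\Psi$ is odd. Hence $a^{-1}\|\Psi\|_{W_a}^2$ is nondecreasing in $a$. Now add the two displayed estimates with $\Phi=\Psi$. The terms on $\Omega$ cancel, and
$$|\langle K\Psi,\Psi\rangle_0|\le\frac12\Bigl(1+\frac{\pi/2-\alpha}\beta\Bigr)\|\Psi\|_0^2\le(1-\delta)\|\Psi\|_0^2 .\qquad∎$$

**High eigenvalues: proof of (a).** Fix $r$ and let $Q=R^*(1+K)R$. We have $R^*R=1-G^2$ and $\|G\|<1$, so $\operatorname{Re}Q$ has a positive lower bound. By Lemma 2(ii) and (6),
$$\|(Q-1)e_k\|=O(k^{-1/2}).$$

For $0\le s\le1$ define the compact operators
$$T_s=\bigl(1-sE^{1/2}GEGE^{1/2}\bigr)^{-1}E^{1/2}\bigl[1+s(Q-1)\bigr]E^{1/2}.$$
They depend continuously on $s$ in norm, and $T_0=E$. By (5) and Proposition 2, $T_1$ represents $T$ in the coordinates $E^{-1/2}a$.

An eigenvalue $\lambda\ne0$ of $T_s$ gives a vector $a\ne0$ with
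$$(1+X)a=\lambda E^{-1}a,\qquad X=s(Q-1)+s\lambda GEG .$$
For small $|\lambda|$, uniformly in $s$, the operator $X$ is bounded, $\operatorname{Re}(1+X)$ has a positive lower bound, and $\|Xe_k\|=O(k^{-1/2})$.

Suppose that
$$e^{-(p+1)\ell}\le|\lambda|\le e^{-(p-1)\ell} \tag{7}$$
with $p$ odd and large. Put $v=-Xa$, so that $v_k=(1-\lambda e^{k\ell})a_k$. Solving for $a_k$ when $k\ne p$ gives
$$a=a_pe_p+(\Pi+Y)v. \tag{8}$$
Here $\Pi$ is the projection onto the indices $k<p$, and $Y$ is diagonal with $Y_p=0$ and $|Y_k|\le Ce^{-|k-p|\ell}$. Applying $X$ to (8) yields
$$(1+X\Pi+XY)v=-a_pXe_p .$$

The operator $1+X\Pi$ is block triangular, with diagonal blocks $\Pi(1+X)\Pi$ and the identity. Its inverse is therefore bounded independently of $p$. Also
$$\|XY\|\le\sum_k|Y_k|\,\|Xe_k\|=O(p^{-1/2}).$$
Hence $\|v\|\le Cp^{-1/2}|a_p|$. By (8), $a_p\ne0$, and
$$|1-\lambda e^{p\ell}|=|v_p/a_p|\le Cp^{-1/2}. \tag{9}$$

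For large $p$, no $T_s$ can thus have an eigenvalue on the circles bounding (7). The number of eigenvalues outside each circle is independent of $s$ and equals that of $E$. For $p=2n+1$, the only eigenvalue of $T$ in (7) is therefore $\lambda_n$, and (9) is statement (a). ∎

The same argument gives the eigenfunctions. Insert (8) into (4). After normalization, the eigenfunction of $T$ belonging to $\lambda_n$ is
$$\Psi_n=w^{2n+1}\bigl(1+O(n^{-1/2})\bigr),$$
uniformly on compact subsets of $1<|w|<e^\ell$. The corresponding eigenfunction of $L$ is $(\Psi_n\circ g)'$.

**The value of $\ell$: proof of (c).** Write $z=e^{-y+i\theta}$. The upper half of $A$ becomes the region $0<\theta<\pi/2$, $0\le y<\tau(\theta)$, where $\tau=-\ln\rho$.

Among functions $V$ on this region with $V(0,\theta)-V(\tau(\theta),\theta)=1$, the Dirichlet integral is minimized by $\operatorname{Re}S/\ell$. The minimum is $\pi/(2\ell)$. Keeping only $\partial_yV$ gives a lower bound. The trial function $V=-y/\tau-\frac12\ln\tau$ gives an upper bound. Thus
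$$\int_0^{\pi/2}\frac{d\theta}\tau\le\frac\pi{2\ell}\le\int_0^{\pi/2}\Bigl(\frac1\tau+\frac{\tau'^2}{12\tau}\Bigr)d\theta . \tag{10}$$
Since $\tau\le\ln2$, we get $\ell\le\ln2$.

For $0<u\le\frac12$ one has
$$u^{-1}-0.56\le[-\ln(1-u)]^{-1}\le u^{-1}-\tfrac12 .$$
We apply this with $u=1-\rho$ and with $u=\kappa/2$, noting that $\ln(1+\varepsilon)=-\ln(1-\kappa/2)$. We also use
$$\int_0^{\pi/2}\frac{d\theta}{1-\rho}=\frac{2(\pi-\arcsin\kappa)}\kappa,\qquad \frac{\tau'^2}\tau\le\frac{\tau'^2}{1-\rho}\le\frac2{1+b\cos\theta}\le2 .$$
Since $1\le(\arcsin\kappa)/\kappa\le\pi/2$, the bounds (10) give
$$\frac2\kappa-1.28\le\frac1{2\ell}\le\frac2\kappa-\frac2\pi-\frac16 .$$
On the other hand, $1/\ln(1+\varepsilon)$ lies between $2/\kappa-0.56$ and $2/\kappa-\frac12$. The difference in (c) therefore lies in $[0.24,\,0.78]$. ∎

**Uniform bounds: proof of (b).** Let $\mu_0\ge\mu_1\ge\dots$ be the eigenvalues of $J^*J$, and put $p=2n+1$. We claim that
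$$\tfrac1{10}e^{-p\ell}\le\mu_n\le e^{-p\ell}. \tag{11}$$

If $a_k=0$ for $k<p$, then (5) gives $\|\Psi\|_{\ell/2}^2\ge e^{p\ell}\|\Psi\|_0^2$. The min–max principle yields the upper bound.

Suppose instead that $a_k=0$ for $k>p$. Put $q=a-c$, so that $a+c=\Lambda q$. Since $1-E\le\tanh(\ell N)\le9\Lambda^{-1}$,
$$\begin{aligned}\|\Psi\|_{\ell/2}^2-\|\Psi\|_0^2&\le e^{p\ell}\bigl[\langle(1-E)a,a\rangle+\langle(1-E)c,c\rangle\bigr]\\&\le\tfrac92e^{p\ell}\langle(\Lambda+\Lambda^{-1})q,q\rangle\le9e^{p\ell}\|\Psi\|_0^2 .\end{aligned}$$
This yields the lower bound in (11). In particular, $T$ is of trace class.

Put $x_n=-\ln\lambda_n$. By Lidskii's theorem,
$$\mathcal N(s):=\sum_n\frac1{1+e^{x_n-s}}=\operatorname{tr}\bigl[1-(1+e^sT)^{-1}\bigr].$$
The operator under the trace also equals $J^*\bigl[e^{-s}(1+K)^{-1}+JJ^*\bigr]^{-1}J$.

By (6), $\operatorname{Re}(1+K)\ge\delta$ and $\|1+K\|<3$, so $\operatorname{Re}(1+K)^{-1}\ge\delta/9$. Any bounded $Z$ with strictly positive real part satisfies $\operatorname{Re}(Z^{-1})\le(\operatorname{Re}Z)^{-1}$. Applying this to each of the two expressions gives
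$$\sum_n\frac{\mu_n}{\mu_n+e^{-s}/\delta}\le\mathcal N(s)\le\sum_n\frac{\mu_n}{\mu_n+\delta e^{-s}/9}.$$

Insert (11) and compare the sums with integrals. For all real $s$,
$$2\ell\,\mathcal N(s)=\max(s,0)+O(1).$$
The constant depends only on a lower bound for $\delta$, and hence only on $r_0$.

Each $x_n\in[s-1,s+1]$ contributes at least a fixed positive amount to $\mathcal N(s+1)-\mathcal N(s)$, and no term contributes negatively. So every such interval contains $O(1/\ell)$ of the $x_n$.

The $n$th term of $\mathcal N(s)$ differs from the indicator of $x_n\le s$ by at most $e^{-|x_n-s|}$. Consequently
$$\#\{n:x_n\le s\}=\mathcal N(s)+O(1/\ell).$$
Taking $s=x_n$ gives $x_n=2\ell(n+1)+O(1)$, which is (b). ∎

## Appendix A: Position of the level curves

**The domain $\Sigma$.** Let $\Gamma$ be the right half of the unit circle, and let $\iota(z)=1/\bar z$. Let $B$ be the union of the two discs $|z-1/b\mp i|<1/b$.

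Both boundary circles pass through $z_\pm$, and they touch the imaginary axis at $\pm i$. Thus $B\subset H$ and $\iota B=B$. In terms of $\chi(z)=(z-z_-)/(z_+-z)$, the set $B$ has the form $\{|\arg\chi|<\text{const}\}$.

We have
$$\chi(g(z))=\chi(z)\,\frac{z+z_-+2/b}{z+z_++2/b}.$$
The argument of the last factor has the sign of $\operatorname{Im}z$, and its modulus is less than $1$ on $\overline B$. Hence $g^{-1}(B)\subset B$, and $g^{-j}\to z_+$ uniformly on compact subsets of $\overline B\setminus\{z_-\}$.

We claim that $g^{-1}(\overline A)\subset\overline B$. It suffices to check the boundary, which consists of $\Gamma$, $g^{-1}(\Gamma)$ and the arcs $g^{-1}(\pm[i/2,i])$.

A point $x+iy$ lies in the upper closed disc when $x^2-2x/b+(y-1)^2\le0$. On the upper half of $\Gamma$ this reads $y+x/b\ge1$, which is true. So $\Gamma$ and $g^{-1}(\Gamma)$ lie in $\overline B$.

On $g^{-1}([i/2,i])$ we have
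$$x\ge0,\qquad y^2=1+x^2+2x/b,\qquad y(1+bx)\le2 .$$
Thus $1+x\le y\le2$, so $x\le1$ and $y\ge1+x^2$. On this arc the disc condition is exactly $y\ge1+x^2$. The claim follows by symmetry.

Since $g(\overline{\Delta\cap H})\subset\overline{\Delta\cap H}$, all the tiles $g^j(\overline A)$ are defined and lie in $\overline H$. The set $\overline A$ meets $g(\overline\Delta)$ only in its inner arc, and it misses $g^2(\overline\Delta)$. By injectivity of $g$, consecutive tiles share an arc and all other pairs are disjoint. The tiles shrink to $z_\mp$ as $j\to\pm\infty$. This proves the description of $\Sigma$ in Section III.

The backward orbit of a point of $B\cap\Delta$ stays in $B$. Its last point in $\overline\Delta$ belongs to $A$. Therefore
$$\Sigma\setminus\overline\Delta\subset B,\qquad B\cap\Delta\subset\Sigma. \tag{A1}$$

**Proof of Lemma 1(i).** We use a reflection argument of the kind introduced by Jørgensen [18]. Let $\omega_s$ be the harmonic measure in $\Sigma$ of the boundary part $\operatorname{Re}S<s$. Explicitly,
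$$\omega_s=\frac12-\frac1\pi\arctan\frac{\sinh(t-s)}{\cos\sigma}. \tag{A2}$$

By (A1), the union of $\Sigma\setminus\overline\Delta$, its image under $\iota$ and the open arc $\Gamma$ is contained in $\Sigma$. On this union the function $\omega_\ell+\omega_\ell\circ\iota$ is bounded and harmonic. At each boundary point other than $\pm i$, one summand tends to $0$. So the sum is at most $1$.

Thus $\omega_\ell\le\frac12$ on $\Gamma$, which means $t\ge\ell$ there. The connected set $\{t<\ell\}$ therefore lies in $\Delta$, and so does $D_\ell$.

The curve $\gamma_\ell$ is the hyperbolic geodesic of $\Sigma$ joining $\pm i$. By the Gehring–Hayman theorem [17], its length is at most a constant times that of $\Gamma$.

**The sets $\Omega$ and $h(\Delta\cap H)$.** For $z=x+iy\in H$,
$$\cot\vartheta=\frac{1-4|z|^2}{4x}.$$
On the parabolic arc $x=b(1-4y^2)/4$, this equals $1/b-x$. Hence $W_\alpha\cap H\subset\Omega\subset W_{\alpha'}$. Since $\Omega\subset g(\Delta\setminus H)$, the domain $\Sigma$ misses $\Omega$. Therefore $\vartheta\ge\alpha$ on $\Sigma$.

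The domain $h(\Delta\cap H)$ consists of $-\Omega$, the segment $(-i/2,i/2)$, and the points $ue^{i\theta}\in H$ with $u<1-\rho(\theta)$. At these last points,
$$\cot\vartheta>\frac{b\,(2-b\cos\theta)}{2(1-b\cos\theta)}\ge b .$$
Together with (i), this proves (iv).

**Proof of Lemma 1(ii) and (iii).** We first show that $W_{\pi-2\alpha}$ misses the part $t>0$ of $\partial\Sigma$. It misses the segments $\pm[i/2,i]$ by definition. Every other point of that part has $|z|\ge1$, and it is either $z_+$ or has a forward iterate on the imaginary axis.

A point of $W_{\pi-2\alpha}\cap H$ with $|z|\ge1$ satisfies $3|z|^2<4x\cot2\alpha$. This forces $b<\frac12$, and it places the point in the disc
$$U=\{\operatorname{Re}(1/z)>3b/2\}\subset H .$$
Since $z_+\notin U$, it remains to prove that $g(U)\subset U$ for $b<\frac12$.

For $z\in U$, the point $z+z_-$ lies in the disc with diameter $[0,\,z_-+2/(3b)]$. Also $\operatorname{Re}(z+z_+)^{-1}\le z_-$. Hence
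$$\operatorname{Re}\frac1{g(z)}=\frac2\kappa\operatorname{Re}\Bigl(\frac1{z+z_-}-\frac1{z+z_+}\Bigr)>\frac{2b}\kappa\Bigl(\frac3{5-3\kappa}-\frac1{1+\kappa}\Bigr).$$
The right side is at least $3b/2$ when $9\kappa^3-6\kappa^2+9\kappa-8\ge0$. This cubic is increasing and is positive at $\kappa=5/6$. As $b<\frac12$ implies $\kappa>5/6$, the inclusion holds.

The maximum principle on $\Sigma\cap W_{\pi-2\alpha}$ now gives
$$\omega_0\ge\frac{\pi-2\alpha-\vartheta}{\pi-3\alpha}.$$
In particular, $\omega_0\ge\frac12+\alpha/(6\pi)$ on $\Sigma\cap W_\beta$. By (A2), there we have $t<0$ and $\cos\sigma\le C_r|\sinh t|$. The connected set $W_\beta$ contains $0$ and misses $\pm\gamma_0$, so it lies in $D_0$. This proves (ii).

Finally, $g(D_+)$ is the Jordan domain bounded by $\gamma_0$ and the parabolic arc. Since $\alpha'<\beta$, this arc is a cross-cut of $D_0\cap H$. This proves (iii). ∎

## Appendix B: Boundary values and Dirichlet integrals

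We prove Lemma 2 for functions that are real on the real axis. The general case follows by complexification. The boundary of $D_0$ consists of two analytic arcs and the points $\pm i/2$. Points have zero capacity, so Dirichlet's principle applies with the usual traces on the arcs. The *energy* of a function $u$ means $\pi^{-1}\int|\nabla u|^2\,dA$.

For $\Psi\in\mathcal D_0$, the function $u=\operatorname{Im}\Psi$ has energy $\|\Psi\|_0^2$. By symmetry, its trace has the form
$$\sum_{k\ \mathrm{odd}}q_k\,k^{-1/2}\sin k\sigma. \tag{B1}$$
Conversely, the extension of (B1) with least energy is $\operatorname{Im}\Psi$ for a unique real $\Psi\in\mathcal D_0$. We define $\Lambda$ by letting $\langle\Lambda q,q\rangle$ be this least energy.

**Lower bound.** The domain $D_0$ contains the half-strip $\{t<0,\ |\sigma|<\pi/2\}$ and its mirror image. There we expand $u=\sum_k u_k(t)\sin k\sigma$, with $k$ odd. The inequality
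$$\int_{-\infty}^0(u_k'^2+k^2u_k^2)\,dt\ge k\,u_k(0)^2$$
gives $\Lambda\ge1$.

**Upper bound.** For a finite sequence $q$, put
$$u=\sum_kq_k\,k^{-1/2}\,\frac{\sinh k(t+\ell)}{\sinh k\ell}\,\sin k\sigma\qquad(-\ell<t<0).$$
This function vanishes on the cross-cut $g(\gamma_0)$ of $g(D_+)$. We extend it by zero to the rest of $g(D_+)$. Together with its mirror image in the imaginary axis, it has energy $\langle\coth(\ell N)q,q\rangle$.

It remains to fill in $\Omega$. For $0\le\vartheta\le\alpha'$ we define, or redefine,
$$u(\xi+i\vartheta):=u\bigl(\xi+i\alpha'+i(\alpha'-\vartheta)/8\bigr).$$
The values on the right are taken in $W_\beta\cap g(D_+)$, by Lemma 1 and the inequality $9\alpha'/8<\beta$.

After even reflection in the imaginary axis, we obtain an extension of (B1) to all of $D_0$. The last step adds at most $8$ times the energy that the original $u$ has in $W_\beta$. Hence $\Lambda\le9\coth(\ell N)$, and $\Psi\mapsto q$ is an isomorphism onto $l^2$.

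**Proof of (i).** A real odd polynomial $\Psi$ has a Laurent series of the form (4), and $q=a-c$. Let $\Phi$ be another such polynomial, with boundary data $q'$. Green's formula gives
$$\langle\Lambda q,q'\rangle=-\frac1\pi\oint_{\partial D_0}\operatorname{Im}\Phi\;d\operatorname{Re}\Psi=\langle a+c,q'\rangle .$$
By density, $a+c=\Lambda q$. Thus $a=\frac12(\Lambda+1)q$ and $c=Ga$.

By continuity, these formulas describe the boundary values of every $\Psi\in\mathcal D_0$. They define the isomorphism $R$, and they give $\|\Psi\|_0^2=\|a\|^2-\|c\|^2$.

In the ring $1<|w|<e^{\ell/2}$, the series (4) has squared norm
$$\sum_k\bigl[(e^{k\ell}-1)a_k^2+(1-e^{-k\ell})c_k^2\bigr].$$
This is finite exactly when $E^{-1/2}a\in l^2$. In that case the series continues $\Psi$ across the two open arcs, because the traces agree. The singularities at $\pm i/2$ are removable, since the Dirichlet integral is finite. This proves (i), including (5).

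**Proof of (ii).** Fix $r$ and take $q=e_k$ in the construction above. The original trial function satisfies $|\nabla u|^2\le Cke^{2kt}$ in the coordinates $(t,\sigma)$.

By Lemma 1(ii), for each $t\in(-\ell,0)$ the values of $\sigma$ belonging to $W_\beta$ form a set of measure at most $C|t|$. The energy in $W_\beta$ is therefore at most
$$C\int_{-\ell}^0k\,e^{2kt}\,|t|\,dt=O(1/k).$$
So the completed trial function has total energy at most $1+O(1/k)$, and energy $O(1/k)$ in $W_\beta$.

It follows that $\langle(\Lambda-1)e_k,e_k\rangle=O(1/k)$. Since $G^2\le\Lambda-1$, we get $\|Ge_k\|=O(k^{-1/2})$.

The least energy is at least $1$. By orthogonality, the trial function differs from the minimizer by a function of energy $O(1/k)$. Hence the element of $\mathcal D_0$ with $q=e_k$ has norm $O(k^{-1/2})$ on $W_\beta$.

The function $Re_k$ has $q=e_k-Ge_k$, so it differs from that element by $O(k^{-1/2})$ in $\mathcal D_0$. This proves (ii). ∎

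## References

[1] D. Ruelle, Invent. Math. **34**, 231 (1976).

[2] H. H. Rugh, Invent. Math. **135**, 1 (1999).

[3] Z. Kaufmann, H. Lustfeld and J. Bene, *Eigenvalue spectrum of the Frobenius-Perron operator near intermittency*, arXiv:chao-dyn/9511002.

[4] G. Györgyi and P. Szépfalusy, Z. Phys. B **55**, 179 (1984).

[5] J. Bene, Z. Kaufmann and H. Lustfeld, *New approach to the correlation spectrum near intermittency: a quantum mechanical analogy*, arXiv:chao-dyn/9712007.

[6] M. Giampieri and S. Isola, Discrete Contin. Dyn. Syst. **12**, 115 (2005).

[7] S. Ben Ammou, C. Bonanno, I. Chouari and S. Isola, arXiv:1506.02573.

[8] O. F. Bandtlow and O. Jenkinson, *On the Ruelle eigenvalue sequence*, arXiv:0802.1468.

[9] O. F. Bandtlow and F. Naud, *Lower bounds for the Ruelle spectrum of analytic expanding circle maps*, arXiv:1605.06247.

[10] J. Slipantschuk, O. F. Bandtlow and W. Just, *Analytic expanding circle maps with explicit spectra*, arXiv:1306.0445.

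[11] G. Alkauskas, *Transfer operator for the Gauss' continued fraction map. I. Structure of the eigenvalues and trace formulas*, preprint.

[12] D. Li, H. Queffélec and L. Rodríguez-Piazza, J. Funct. Anal. **267**, 4753 (2014).

[13] S. Karlin, *Total Positivity*, Vol. I (Stanford University Press, 1968).

[14] F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems* (AMS Chelsea, 2002), Chap. II.

[15] H. H. Schaefer, *Banach Lattices and Positive Operators* (Springer, 1974), Chap. V.

[16] D. Gaier, *Lectures on Complex Approximation* (Birkhäuser, 1987), Chap. I.

[17] Ch. Pommerenke, *Univalent Functions* (Vandenhoeck & Ruprecht, 1975), Chap. 3; *Boundary Behaviour of Conformal Maps* (Springer, 1992), Chap. 4.

[18] V. Jørgensen, Math. Scand. **4**, 113 (1956).
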